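\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ef}{\mathbf{E}_{\varphi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lg}{\operatorname{Lg}}
\newenvironment{statement}[1]{\begin{quote}\textbf{#1.}\itshape}{\end{quote}}

\begin{document}
\title{Convexity and Curvature of Exact Ground States\\ for Nonlinear Quantum Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exact ground state $e^{-S_\hbar/\hbar}$ of a renormalized scalar field in $1+1$ dimensions inherits the convexity of the classical potential, even though renormalization destroys the convexity of the Hamiltonian. For every uniformly convex polynomial interaction and small $\hbar$, the Hessian of $S_\hbar$ is at least $1-O(\hbar\log(1/\hbar))$ times that of a massive free field. This holds at every field configuration, uniformly in the ultraviolet cutoff and in the volume. The positive Bakry-\'Emery curvature that Moncrief, Marini and Maitra proposed as a source of mass is thus present in a class of interacting relativistic field theories. It follows that the vacuum measure is the image of a gaussian one under a contraction, and that the whole excitation spectrum dominates a free one.

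We also show that this mechanism fails in the next two settings of interest. For the quartic field in $2+1$ dimensions the infimum of the curvature tends to $-\infty$ as the cutoff is removed, at every coupling. For weakly coupled $SU(N)$ lattice Yang-Mills fields, the infimum of the curvature on the orbit space is at most $-c/\hbar$, uniformly in the volume.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This article concerns the exact ground states
\begin{equation}
\psi_\hbar=e^{-S_\hbar/\hbar}
\end{equation}
of those systems of nonlinear oscillators from which quantum fields are constructed. Moncrief, Marini and Maitra \cite{MMM1} showed, for finitely many oscillators with a convex and coercive potential, that the formal expansion of $S_\hbar$ in powers of $\hbar$ has globally smooth coefficients. Its leading term $S_{(0)}$ is the minimum of a Euclidean action with prescribed boundary values. They later constructed $S_{(0)}$ for scalar fields with convex polynomial interactions \cite{MMM2}, leaving aside the quantum corrections, which require renormalization.

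A principal goal of their program, set out in \cite{MMM3}, is to control the Bakry-\'Emery tensor \cite{BE}
\begin{equation}\label{eq:BE}
\Ric+\frac{2}{\hbar}\Hess S_\hbar
\end{equation}
of the configuration space. If this tensor is everywhere at least $2\kappa/\hbar>0$, then the Hamiltonian has a gap of at least $\hbar\kappa$. This refines Singer's geometric approach to the Yang-Mills mass gap \cite{Singer} (see also \cite{Mondal,Nair}). The hypothesis, however, concerns the exact $S_\hbar$ at all field configurations, and we know of no interacting, renormalized relativistic field for which it has been verified. We shall prove it for scalar fields in $1+1$ dimensions. We shall also disprove it, in the lattice regularization, for quartic fields in $2+1$ dimensions and for weakly coupled Yang-Mills fields.

Let $P$ be a real polynomial of degree $2k\geq4$ on $\R^n$ whose Hessian matrix satisfies
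\begin{equation}\label{eq:convex}
P''(y)\geq\max\{\mu^2,\;c_0|y|^{2k-2}\}\qquad\forall\;y\in\R^n
\end{equation}
for some $\mu,c_0>0$. For $n=1$ this says only that $P''>0$ everywhere. No symmetry is assumed. Wick ordering replaces $P$ by
\begin{equation}\label{eq:wick}
U:=P_{\hbar c_a},\qquad\text{where}\quad P_\tau:=e^{-\tau\Delta_y/2}P,\qquad c_a:=\frac1{2\pi}\log\frac1a,
\end{equation}
and $a$ is the lattice spacing. (A bounded change of $c_a$ would affect only the constants below.) Take $1/a$ and $L\geq16$ to be integers. Give the fields $\varphi:a\Z/L\Z\to\R^n$ the inner product $\langle\varphi,\xi\rangle=a\sum_x\varphi(x)\cdot\xi(x)$, and let $\Delta_\varphi$ be the Laplacian of this Euclidean space. The Hamiltonian is
\begin{equation}\label{eq:H}
\hat H=-\frac{\hbar^2}{2}\Delta_\varphi+a\sum_x\left\{\frac12|\nabla_x\varphi|^2+U(\varphi(x))\right\},
\end{equation}
where $\nabla_x$ is the forward difference quotient. For the free field of mass $\mu$ the Hessian of $S_\hbar$ is the frequency operator $\omega:=(\mu^2+\nabla_x^*\nabla_x)^{1/2}$.

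If we had $U''\geq\mu^2$, a theorem of Brascamp and Lieb \cite{BL} would give $\Hess S_\hbar\geq\omega$. But already for $P=\frac12\mu^2y^2+\lambda y^4$ one has
\begin{equation}
U''(0)=\mu^2-12\lambda\hbar c_a\longrightarrow-\infty\qquad\text{as } a\to0,
\end{equation}
however small $\hbar$ may be. Each oscillator thus moves in an arbitrarily deep double well. Our main result is that the conclusion survives nevertheless.

\begin{statement}{Theorem 1}
There are constants $C,\hbar_0>0$ such that, for $0<\hbar\leq\hbar_0$, the number $\varepsilon:=C\hbar\log(2/\hbar)$ is less than one and the ground state of \eqref{eq:H} satisfies
\begin{equation}\label{eq:main}
\Hess S_\hbar(\varphi)\geq(1-\varepsilon)\,\omega
\end{equation}
for all $a$, all $L$ and all $\varphi$. The constants depend only on $n$, $k$, positive lower bounds for $\mu$ and $c_0$, and an upper bound for the coefficients of $P$.
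\end{statement}

The theorem covers every weakly coupled one-component $P(\varphi)_2$ model. Indeed, take $\hbar=1$ and the potential $\frac12m^2y^2+\lambda Q(y)$, with $Q$ of degree $2k$ and bounded below. Rescaling the field turns this into a model with Planck constant $h=\lambda^{1/(k-1)}$ and potential $\frac12m^2y^2+h^kQ(y/\sqrt h)$. The latter satisfies \eqref{eq:convex} uniformly for small $\lambda$, with $\mu^2=m^2-O(\lambda)$.

Our proof begins, in Sect.~\ref{sec:prelim}, by expressing $\Hess S_\hbar$ through a minimum problem for Euclidean fields with prescribed values on the line $t=0$. In Sect.~\ref{sec:apriori} we bound such fields, independently of those values, by a power of the inverse distance to the line. In Sect.~\ref{sec:convexity} we show that the convexity lost through Wick ordering is only a power of the \emph{logarithm} of this bound, and so is integrable across the line. There we also draw the consequences for excited states and for the continuum limit. The two negative results, Theorems 2 and 3, are stated and proved in Sect.~\ref{sec:higher}. Some routine estimates are collected in the Appendix, and the comparison with earlier work is left to the concluding section.

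\section{Lattice Oscillator Systems}
\label{sec:prelim}

Throughout Sects.~\ref{sec:prelim}--\ref{sec:convexity} and the Appendix, $0<\hbar\leq1$. The letters $C$ and $c$ denote positive constants that depend only on the data listed in Theorem 1.

\subsection{Functional Integral Preliminaries}

It is convenient to discretize Euclidean time as well. Let $T\geq16$ and $1/b$ be integers with $b\leq a$, and set
\begin{equation}
\Lambda:=(b\Z/T\Z)\times(a\Z/L\Z)\ni z=(t,x),\qquad\Gamma:=\{t=0\}\subset\Lambda .
\end{equation}
We write $\int$ for $ab\sum_z$ and use this measure in all norms and convolutions. The forward difference gradient on $\Lambda$ is $\nabla$, the corresponding Laplacian is $\Delta$, and $\|f\|_{H^1}^2=\int(|\nabla f|^2+|f|^2)$. Distances are periodic. Define
\begin{equation}\label{eq:F}
I[\Phi]:=\int\left\{\frac12|\nabla\Phi|^2+U(\Phi)\right\},\qquad
e^{-F(\varphi)/\hbar}:=\int_{\Phi|_\Gamma=\varphi}e^{-I[\Phi]/\hbar}\prod_{z\notin\Gamma}d\Phi(z),
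\end{equation}
and let $\Ef$ be the expectation obtained by normalizing the last integral.

By the Feynman-Kac formula and dominated convergence for the Brownian bridge, $F(\varphi)-F(0)$ tends to $-\hbar\log\{K_T(\varphi,\varphi)/K_T(0,0)\}$ as $b\to0$. Here $K_T$ is the kernel of $e^{-T\hat H/\hbar}$. The eigenfunction expansion of $K_T$ then gives
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\lim_{b\to0}\{F(\varphi)-F(0)\}=2\{S_\hbar(\varphi)-S_\hbar(0)\}.
\end{equation}
For the free field of mass $\mu$ one has $F(\varphi)-F(0)=\frac12\mathfrak q(\varphi)$, where
\begin{equation}
\mathfrak q(\xi):=\min_{J|_\Gamma=\xi}\int\left(|\nabla J|^2+\mu^2|J|^2\right).
\end{equation}
Hence $\mathfrak q(\xi)\to2\langle\xi,\omega\xi\rangle$ in the same limit. We shall prove the following.

\begin{statement}{Proposition 1}
With $\hbar$ and $\varepsilon$ as in Theorem 1, one has $F''(\varphi)(\xi,\xi)\geq(1-\varepsilon)\mathfrak q(\xi)$ for all $\xi$, provided that
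\begin{equation}\label{eq:data}
\max_x|\varphi(x)|\leq1/b .
\end{equation}
\end{statement}

The convex sets \eqref{eq:data} exhaust the configuration space as $b\to0$, and pointwise limits of convex functions are convex. Proposition 1 and \eqref{eq:limit} therefore show that $S_\hbar-\frac12(1-\varepsilon)\langle\varphi,\omega\varphi\rangle$ is convex, which is Theorem 1. From now on $\varphi$ is fixed and satisfies \eqref{eq:data}.

\subsection{A Variational Formula for the Hessian}

Let $D$ denote the gradient of functions of $\Phi$ in the Euclidean space $L^2(\Lambda\setminus\Gamma,\R^n)$, and put
\begin{equation}
\mathcal L:=\hbar\tr D^2-\langle DI,D\,\cdot\,\rangle .
\end{equation}
Let $u$ be a smooth, compactly supported function on this space. Integration by parts gives, for smooth $f$,
\begin{equation}\label{eq:bochner}
\Ef[f\mathcal Lu]=-\hbar\,\Ef\langle Df,Du\rangle,\qquad
\Ef(\mathcal Lu)^2=\hbar\,\Ef\left[I''(Du,Du)+\hbar\|D^2u\|_{HS}^2\right].
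\end{equation}
Let $J$ be the $\Phi$-dependent field equal to $\xi$ on $\Gamma$ and to $Du$ elsewhere, and define
\begin{equation}\label{eq:A}
\mathcal A[J]:=\Ef\int\left\{|\nabla J|^2+J\cdot U''(\Phi)J+\hbar\sum_{l=1}^n\|DJ^l(z)\|^2\right\}.
\end{equation}
We claim that
\begin{equation}\label{eq:HS}
F''(\varphi)(\xi,\xi)=\inf_u\mathcal A[J].
\end{equation}
This identity is known \cite{HS,BBN}, and its proof is short. Let $\partial_\xi$ denote the derivative with respect to the boundary values, and let $f=\partial_\xi I-\Ef\partial_\xi I$. Differentiating \eqref{eq:F} gives $F''(\xi,\xi)=\Ef\partial_\xi^2I-\hbar^{-1}\Ef f^2$. By \eqref{eq:bochner},
\[
\mathcal A[J]=\Ef\partial_\xi^2I-\frac2\hbar\Ef[f\mathcal Lu]+\frac1\hbar\Ef(\mathcal Lu)^2
=F''(\xi,\xi)+\frac1\hbar\Ef(\mathcal Lu-f)^2 .
\]
It remains to see that the functions $\mathcal Lu$ are dense among square integrable functions of mean zero. If $g$ is orthogonal to all of them, then $g$ is smooth and $\mathcal Lg=0$. Thus $\Ef\eta^2\|Dg\|^2\leq4\Ef g^2\|D\eta\|^2$ for every cutoff function $\eta$, and $g$ is constant.

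The first two terms of \eqref{eq:A} are the second variation of the action. We shall use the third to compensate for the negativity of $U''$.

\subsection{A Pointwise Bound for Wick Ordered Potentials}

For all real $\tau$ and all $y$ we have
\begin{equation}\label{eq:pointwise}
P_\tau''(y)\geq\mu^2-C\left(|\tau|+|\tau|^{k-1}\right).
\end{equation}
Indeed $|P_\tau''(y)-P''(y)|\leq C\sum_{j=1}^{k-1}|\tau|^j(1+|y|)^{2k-2-2j}$, which proves \eqref{eq:pointwise} on any fixed ball. Outside a sufficiently large ball, \eqref{eq:convex} gives $P''\geq\mu^2+\frac12c_0|y|^{2k-2}$, while Young's inequality bounds the difference by $\frac12c_0|y|^{2k-2}+C|\tau|^{k-1}$.

\section{Estimates Independent of the Boundary Data}
\label{sec:apriori}

\subsection{The Langevin Flow and its Gaussian Part}

The operator $\mathcal L$ generates a diffusion, in an auxiliary time $s$, given by
\begin{equation}\label{eq:langevin}
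d\Phi=\{\Delta\Phi-U'(\Phi)\}\,ds+\sqrt{2\hbar}\,dW\quad\text{on }\Lambda\setminus\Gamma,\qquad\Phi|_\Gamma=\varphi .
\end{equation}
Here $W$ is a standard Brownian motion in $L^2(\Lambda,\R^n)$. This finite dimensional diffusion exists for all time, since $y\cdot U'(y)$ is bounded below, and it is reversible for $\Ef$. Following Da Prato and Debussche \cite{DPD} we subtract a gaussian process from it. Let
\begin{equation}\label{eq:OU}
dX=(\Delta-1)X\,ds+\sqrt2\,dW\quad\text{on all of }\Lambda,
\end{equation}
where $X(0)$ is independent of $W$ and is centered gaussian with covariance $(1-\Delta)^{-1}$. Then $X(s)$ has this same law for every $s$. Set $Z:=\sqrt\hbar X$ and $v:=\Phi-Z$, so that
\begin{equation}\label{eq:v}
\partial_sv=\Delta v+Z-U'(Z+v)\quad\text{on }\Lambda\setminus\Gamma .
\end{equation}

For $N\in\{1,2,4,\dots\}$ let $X_N$ be the projection of $X$ onto the momenta $|p|\leq N$. Let $\gamma$ and $\gamma_N$ be the variances of a component of $X(z)$ and of $X_N(z)$. For a multi-index $\beta$ let $X^{:\beta:}$ and $X_N^{:\beta:}$ be the Wick monomials formed with these respective variances. We check in the Appendix that
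\begin{equation}\label{eq:variances}
\delta:=c_a-\gamma\ \text{ satisfies }\ |\delta|\leq C,\qquad\text{and}\qquad\gamma_N\leq C\log(2N).
\end{equation}
Thus $\tilde P:=P_{\hbar\delta}$ has bounded coefficients and the same leading part as $P$. By \eqref{eq:convex} it satisfies
\begin{equation}\label{eq:coercive}
y\cdot\tilde P'(y)\geq c|y|^{2k}-C .
\end{equation}
Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{split}
U(Z+v)&=\sum_\beta\frac{\hbar^{|\beta|/2}}{\beta!}\,X^{:\beta:}\,\partial^\beta\tilde P(v),\\
P_{\hbar(\delta+\gamma_N)}(\sqrt\hbar X_N+v)&=\sum_\beta\frac{\hbar^{|\beta|/2}}{\beta!}\,X_N^{:\beta:}\,\partial^\beta\tilde P(v).
\end{split}
\end{equation}
These are polynomial identities and may be differentiated in $v$.

We measure the Wick monomials by duality. Fix the exponents
\begin{equation}
\alpha:=\frac1k,\qquad\theta:=1-\frac1{2k^2},\qquad\kappa:=\frac1{8k^2},
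\end{equation}
and, with $h$ ranging over lattice vectors, put
\begin{equation}
\|f\|_*:=\|f\|_{1/\theta}+\sup_{0<|h|\leq1}|h|^{-\alpha}\|f(\cdot+h)-f\|_{1/\theta}.
\end{equation}
For each point $i\in\Lambda$ with integer coordinates let $Q_i:=\{|z-i|_\infty\leq3\}$. For a function $\Xi$ on $\Lambda$ let $[\Xi]_i$ be the supremum of $|\int\Xi f|$ over all $f$ supported in $Q_i$ with $\|f\|_*\leq1$. Finally set
\begin{equation}\label{eq:R}
R_i:=1+\sum_{1\leq|\beta|\leq2k-1}\left\{[X^{:\beta:}]_i+\sum_NN^\kappa\,[X^{:\beta:}-X_N^{:\beta:}]_i\right\}.
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{statement}{Lemma 1}
Let $0<r\leq1$. Let $\chi$ be supported in $Q_i$, bounded by $A$, and Lipschitz with constant $A/r$. Let $\Pi$ be a polynomial of degree at most $2k-1$ with coefficients bounded by $A$. Then, for all $u,J:\Lambda\to\R^n$,
\begin{align}
\|\chi\Pi(u)\|_*&\leq C_A\,r^{-1}\left(1+\|\nabla u\|_2^2+\|u\|_{2k}^{2k}\right)^\theta,\label{eq:prod1}\\
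\|\chi\Pi(u)J^lJ^{l'}\|_*&\leq C_A\,r^{-1}\left(1+\|u\|_{H^1}^2\right)^k\|J\|_{H^1}^2 .\label{eq:prod2}
\end{align}
\end{statement}

\begin{statement}{Lemma 2}
For all $i$, all $s$ and all $p\geq1$, one has $(\E R_i(s)^p)^{1/p}\leq Cp^k$.
\end{statement}

\subsection{A Weighted Energy Estimate}

We divide $\Lambda$ into cells that become thinner as they approach $\Gamma$. Let
\begin{equation}
\rho(z):=\min\{1,|t|+b\}.
\end{equation}
This function is $1$-Lipschitz and changes by at most a factor of two between neighboring sites. With $\zeta(y):=(1-|y|)_+$ and $r\in\{1,\frac12,\frac14,\dots\}$, define
\begin{equation}
\chi_{i,r}(z):=\zeta(t-i_0)\,\zeta(x-i_1)\,\zeta\!\left(\log_2(\rho/r)\right),\qquad\text{so that}\quad\sum_{i,r}\chi_{i,r}=1 .
\end{equation}
Define $\tilde\chi_{i,r}$ in the same way from $\tilde\zeta(y):=\min\{1,(2-|y|)_+\}$. It equals one on the support of $\chi_{i,r}$, and both functions have Lipschitz constant at most $C/r$. The cells
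\[
D_{i,r}:=Q_i\cap\{r/8\leq\rho\leq8r\}
\]
have bounded overlap, and $D_{i,r}$ contains the support of $\tilde\chi_{i,r}$ together with its neighboring sites. Put
\begin{equation}
e:=|\nabla v|^2+|v|^{2k},\qquad E_{i,r}:=1+\int_{D_{i,r}}e .
\end{equation}
The discrete Leibniz rule shows that
\begin{equation}\label{eq:cutoff}
1+\|\tilde\chi_{i,r}v\|_{H^1}^2+\|\tilde\chi_{i,r}v\|_{2k}^{2k}\leq Cr^{-2}E_{i,r}.
\end{equation}

\begin{statement}{Proposition 2}
Let $M:=6k^2+1$. For every initial value of \eqref{eq:langevin} and all $i$ and $r$, almost surely,
\begin{equation}\label{eq:apriori}
\int_1^2(R_i+E_{i,r})\,ds\leq Cr^{-M}Y,\qquad Y:=\int_0^2\mathcal R\,ds,\qquad\mathcal R:=\sum_j\exp(-|j-i|)\,R_j^{2k^2}.
\end{equation}
\end{statement}

The point is that $Y$ depends on the process $X$ alone. It involves neither $\varphi$ nor the initial value.

To prove this, fix $i$ and introduce the weight $w:=\rho^M\exp(-|z-i|)$. Its values at neighboring sites are comparable, and $|\nabla w|\leq Cw/\rho$. Let $y(s):=\int_{\Lambda\setminus\Gamma}w|v|^2$. By \eqref{eq:v},
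\begin{equation}\label{eq:yprime}
\frac12y'=\left(\int_\Lambda-\int_\Gamma\right)w\,v\cdot\{\Delta v+Z-U'(Z+v)\}.
\end{equation}
We estimate the right hand side in three steps, in which $\eta>0$ is a small constant.

First, summation by parts and Young's inequality give
\begin{equation}\label{eq:step1}
\int w\,v\cdot\Delta v\leq-c\int w|\nabla v|^2+C\int w\rho^{-2}|v|^2
\leq-c\int w|\nabla v|^2+\eta\int w|v|^{2k}+C_\eta .
\end{equation}
Here we used $\rho^{-2}|v|^2\leq\eta|v|^{2k}+C_\eta\rho^{-4}$ and $\int w\rho^{-4}\leq C$.

Second, \eqref{eq:taylor} shows that
\[
v\cdot\{Z-U'(Z+v)\}=-v\cdot\tilde P'(v)+\sum_{1\leq|\beta|\leq2k-1}X^{:\beta:}\,\Pi_\beta(v),
\]
where the $\Pi_\beta$ have degree at most $2k-1$ and bounded coefficients. By \eqref{eq:coercive} the first term contributes at most $-c\int w|v|^{2k}+C$. Into the others we insert the partition of unity. On $D_{j,r}$ the weight is comparable to the number $w_{j,r}:=r^M\exp(-|j-i|)$. We may therefore apply \eqref{eq:prod1} with $\chi=w\chi_{j,r}/w_{j,r}$ and $u=\tilde\chi_{j,r}v$. Together with \eqref{eq:cutoff} and Young's inequality this gives
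\[
\left|\int w\chi_{j,r}X^{:\beta:}\Pi_\beta(v)\right|\leq Cw_{j,r}R_j\,r^{-3}E_{j,r}^\theta
\leq\eta\,w_{j,r}E_{j,r}+C_\eta\,w_{j,r}\,r^{-6k^2}R_j^{2k^2}.
\]
Since $M>6k^2$, the sum over $j$ and $r$ is at most $C\eta\int we+C_\eta\mathcal R$.

Third, consider the sites of $\Gamma$. The lattice delta function has $\|\cdot\|_*$-norm at most $3b^{-1/k-1/k^2}\leq3/b$. By \eqref{eq:R} and \eqref{eq:data} we thus have $|Z|+|v|\leq CR_j/b$ on $\Gamma\cap Q_j$. Also $|U'(\varphi)|\leq Cb^{1-2k}$, because $c_a\leq b^{-2}$. Finally, $|\Delta v(z)|$ is at most $1/b$ times the sum of the moduli of the four difference quotients adjacent to $z$. The integral over $\Gamma$ in \eqref{eq:yprime} is therefore bounded in modulus by
\[
\eta\int w|\nabla v|^2+C_\eta\int_\Gamma w\left(b^{-2}|v|^2+|v||Z|+|v||U'(\varphi)|\right)
\leq\eta\int w|\nabla v|^2+C_\eta\,b^{M-2k}\mathcal R .
\]

Choosing $\eta$ small and noting that $\mathcal R\geq1$, we arrive at
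\begin{equation}
y'+c\int we\leq C\mathcal R .
\end{equation}
H\"older's inequality gives $y^2\leq C(1+\int we)$. Multiplying by $s^2$ and using $2sy\leq\eta s^2y^2+\eta^{-1}$, we obtain $(s^2y)'+cs^2\int we\leq C\mathcal R$ on $[0,2]$, with new constants. The initial value drops out upon integration, and so
\[
\int_1^2ds\int we\leq CY.
\]
Since $w\geq cr^M$ on $D_{i,r}$ and $R_i\leq\mathcal R$, Proposition 2 follows.

\section{Convexity of the Exact Ground State}
\label{sec:convexity}

\subsection{The Local Loss of Convexity}

Write $\|J\|_i^2:=\int_{Q_i}(|\nabla J|^2+|J|^2)$. Let $\ell_{i,r}(\Phi)$ be the smallest number $\ell\geq0$ such that
\begin{equation}\label{eq:ell}
\int\chi_{i,r}\,J\cdot U''(\Phi)J\geq(\mu^2-\ell)\int\chi_{i,r}|J|^2-\hbar r\|J\|_i^2\qquad\forall\;J:\Lambda\to\R^n .
\end{equation}
This is a function of $\Phi$ alone. It is continuous, since it changes by no more than the supremum norm of the change in $U''(\Phi)$. By \eqref{eq:pointwise} it is also bounded, though that bound diverges as $a\to0$.

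Along the flow we can do much better. We adapt Nelson's device \cite{Nelson} of splitting the field at an adjustable frequency. By \eqref{eq:taylor}, for every $N$,
\begin{equation}\label{eq:split}
U''(\Phi)=P''_{\hbar(\delta+\gamma_N)}(\sqrt\hbar X_N+v)
+\sum_{1\leq|\beta|\leq2k-2}\frac{\hbar^{|\beta|/2}}{\beta!}\left(X^{:\beta:}-X_N^{:\beta:}\right)\partial^\beta\tilde P''(v).
\end{equation}
By \eqref{eq:pointwise} and \eqref{eq:variances}, the first term is at least
\[
\mu^2-C\left\{\hbar\log(2N)+(\hbar\log(2N))^{k-1}\right\}
\]
at every site. To the remaining terms we apply \eqref{eq:R}, \eqref{eq:prod2} and \eqref{eq:cutoff}, taking $u=\tilde\chi_{i,r}v$ and replacing $J$ by $\tilde\zeta(t-i_0)\tilde\zeta(x-i_1)J$. Their contribution to the left side of \eqref{eq:ell} is then bounded in modulus by
\begin{equation}
CN^{-\kappa}R_i\,r^{-2k-1}E_{i,r}^k\,\|J\|_i^2 .
\end{equation}
These bounds hold for all $N$ simultaneously. We take the least $N$ for which the last expression is at most $\hbar r\|J\|_i^2$. Then
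\[
\log(2N)\leq C\left\{\log(2/\hbar)+\log(2/r)+\log(R_i+E_{i,r})\right\}.
\]
Put $\Lg(y):=\log^{k-1}(\exp(k)+y)$ and
\begin{equation}
B_r:=\log(2/\hbar)+\log^{k-1}(2/r).
\end{equation}
Since $\hbar\log(2/\hbar)$ is bounded, we have shown that
\begin{equation}
\ell_{i,r}(\Phi(s))\leq C\hbar\left\{B_r+\Lg\bigl(R_i(s)+E_{i,r}(s)\bigr)\right\}.
\end{equation}
The function $\Lg$ is increasing and concave on $[0,\infty)$. Jensen's inequality and Proposition 2 therefore yield
\begin{equation}\label{eq:window}
\int_1^2\ell_{i,r}(\Phi(s))\,ds\leq C\hbar\left\{B_r+\Lg(Y)\right\}.
\end{equation}

\subsection{Averaging Along the Flow}

Lemma 2 and Minkowski's inequality give $(\E Y^p)^{1/p}\leq Cp^{2k^3}$ for all $p\geq1$. The probability that $Y>y$ is thus at most $C\exp(-cy^{1/(2k^3)})$. This does not give exponential moments for $Y$, but it does give
\begin{equation}\label{eq:expmoment}
\E\exp\{A\Lg(Y)\}\leq C_A\qquad\text{for every }A>0 .
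\end{equation}

We now repeat the construction on each interval $[m-1,m+1]$, $m=1,2,\dots$. Each time we restart \eqref{eq:OU} from a fresh, independent gaussian field. Because \eqref{eq:window} holds for every initial value of $\Phi$, it bounds the integral of $\ell_{i,r}$ over $[m,m+1]$ in terms of a copy $Y_m$ of $Y$. This copy depends only on the fresh field and on the increments of $W$ in $[m-1,m+1]$. The $Y_m$ with even $m$ are therefore independent, and so are those with odd $m$. By the Cauchy-Schwarz inequality, Jensen's inequality and \eqref{eq:expmoment},
\[
\E\exp\left\{C\hbar\sum_{m=1}^{2m'}\Lg(Y_m)\right\}
\leq\bigl(\E\exp\{2C\hbar\Lg(Y)\}\bigr)^{m'}
\leq\bigl(\E\exp\{2C\Lg(Y)\}\bigr)^{\hbar m'}\leq\exp(C'\hbar m').
\]
It follows that, for every initial value and every $s\geq0$,
\begin{equation}\label{eq:FK}
\E\exp\int_0^s\ell_{i,r}(\Phi(s'))\,ds'\leq A_0\exp(C\hbar B_r\,s).
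\end{equation}
Here $A_0=\exp(3\sup\ell_{i,r})$ depends on the cutoff but not on $s$.

Inequality \eqref{eq:FK} bounds the $L^\infty$ operator norm of the Feynman-Kac semigroup generated by $\mathcal L+\ell_{i,r}$. This semigroup is symmetric with respect to $\Ef$, so the same bound holds on $L^1$ and, by interpolation, on $L^2$. Letting $s\to\infty$ removes $A_0$ and shows that the spectrum of $\mathcal L+\ell_{i,r}$ lies below $C\hbar B_r$. In other words,
\begin{equation}\label{eq:form}
\Ef[\ell_{i,r}f^2]\leq\hbar\,\Ef\|Df\|^2+C\hbar B_r\,\Ef f^2
\end{equation}
for all $f$ in the form domain. This includes the constants and the smooth, compactly supported functions.

\subsection{Completion of the Proof}

Let $J$ be as in \eqref{eq:A}. Apply \eqref{eq:ell} for each $\Phi$, then apply \eqref{eq:form} with $f=J^l(z)$, and sum over $i$ and $r$. Since the $\chi_{i,r}$ sum to one, the gradient terms from \eqref{eq:form} are cancelled exactly by the last term of \eqref{eq:A}. Moreover $\sum_{i,r}r\|J\|_i^2\leq C\|J\|_{H^1}^2$, and $r>\rho/2$ wherever $\chi_{i,r}\neq0$. We are left with
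\begin{equation}
\mathcal A[J]\geq\Ef\int\left(|\nabla J|^2+\mu^2|J|^2\right)-C\hbar\log\frac2\hbar\;\Ef\|J\|_{H^1}^2-C\hbar\,\Ef\int|J|^2\log^{k-1}\frac2\rho .
\end{equation}
For each $x$, the one dimensional Sobolev inequality bounds $\max_t|J(t,x)|^2$ by $Cb\sum_t(|\nabla J|^2+|J|^2)$. Furthermore
\begin{equation}\label{eq:integrable}
b\sum_{|t|\leq1}\log^{k-1}\frac2\rho\leq C .
\end{equation}
The last integral is therefore at most $C\|J\|_{H^1}^2$, and we conclude that
\begin{equation}
\mathcal A[J]\geq(1-\varepsilon)\,\Ef\int\left(|\nabla J|^2+\mu^2|J|^2\right)\geq(1-\varepsilon)\,\mathfrak q(\xi)
\end{equation}
with $\varepsilon=C\hbar\log(2/\hbar)$, as soon as $\varepsilon<1$. In view of \eqref{eq:HS} this proves Proposition 1, and with it Theorem 1.

\subsection{Excited States and the Continuum Limit}

Let $\nu\propto e^{-2S_\hbar/\hbar}d\varphi$ be the vacuum measure. Let $\nu_0\propto\exp\{-(1-\varepsilon)\langle\varphi,\omega\varphi\rangle/\hbar\}\,d\varphi$ be that of the harmonic oscillators with frequency operator $(1-\varepsilon)\omega$. Let $E_0<E_1\leq E_2\leq\cdots$ be the eigenvalues of $\hat H$, and let $E_j^{\mathrm{free}}$ be those of the free lattice field of mass $\mu$.

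\begin{statement}{Corollary}
Under the hypotheses of Theorem 1 the following hold.

(i) For all $a$ and $L$, the measure $\nu$ is the image of $\nu_0$ under a $1$-Lipschitz map.

(ii) For all $a$, $L$ and $j$,
\begin{equation}\label{eq:spectrum}
E_j-E_0\geq(1-\varepsilon)\left(E_j^{\mathrm{free}}-E_0^{\mathrm{free}}\right).
\end{equation}
In particular the gap is at least $(1-\varepsilon)\hbar\mu$.

(iii) Consider any weak limit of $\nu$ as $a\to0$, with $L$ fixed or tending to infinity. Let $f_1,\dots,f_m$ be linearly independent test functions, and let $\Sigma_{ij}=\hbar\langle f_i,\omega^{-1}f_j\rangle/(2-2\varepsilon)$, where $\omega=(\mu^2-\partial_x^2)^{1/2}$. Then the law of $y=(\langle\varphi,f_i\rangle)_{i\leq m}$, multiplied by $\exp(\frac12y\cdot\Sigma^{-1}y)$, is a log-concave measure.
\end{statement}

Theorem 1 says that $d\nu/d\nu_0$ is log-concave. Caffarelli's theorem \cite{Caffarelli} states that the optimal transport map from a gaussian measure to any probability measure with a log-concave density relative to it is $1$-Lipschitz. This is (i).

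For (ii) we use an observation of Milman \cite{Milman}. The numbers $E_j-E_0$ are the min-max values of the form $\frac12\hbar^2\int\|\nabla_\varphi f\|^2d\nu$. Composition with the map of (i) embeds $L^2(\nu)$ isometrically in $L^2(\nu_0)$ and does not increase this form. Each min-max value for $\nu_0$ is therefore at most the corresponding one for $\nu$.

For (iii), note that under $\nu_0$ the field is a linear function of $y$ plus a gaussian field independent of $y$. Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave (see \cite{BL}), then gives the assertion on each lattice. Log-concavity of measures is preserved under vague limits, and (iii) follows.

Since Proposition 1 is uniform in $T$, the proof of (iii) applies equally when the limits are taken in the customary order. That is, one may first construct the $P(\varphi)_2$ measure on a space-time torus and then let its periods grow.

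We note finally that the constant in Theorem 1 is asymptotically sharp. For $P=\frac12\mu^2y^2+\lambda y^{2k}$ on any fixed lattice, the harmonic approximation gives $(E_1-E_0)/\hbar\to\mu$ as $\hbar\to0$. For these fields the curvature thus accounts for the entire gap in the semi-classical limit.

\section{Obstructions in Higher Dimensions}
\label{sec:higher}

The two subsections that follow are independent of the foregoing, and each has its own notation.

\subsection{Quartic Fields in $2+1$ Dimensions}

Consider a real field on $(a\Z/L\Z)^2$, with $L\geq1$, $L/a$ even and inner product $a^2\sum_x\varphi\xi$. Its Hamiltonian is
\begin{equation}
\hat H=-\frac12\Delta_\varphi+a^2\sum_x\left\{\frac12|\nabla_x\varphi|^2+\frac12m_0^2\varphi^2+\lambda\varphi^4\right\}.
\end{equation}
We have absorbed $\hbar$ into $\lambda>0$ by rescaling, and we write the ground state as $e^{-S}$. The bare parameter $m_0^2\in\R$ is arbitrary. Let $G(t,x)$ be the Euclidean vacuum two-point function, and let
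\[
\chi:=\int G:=a^2\sum_x\int_\R G(t,x)\,dt .
\]
The usual mass renormalization chooses $m_0^2$ so as to keep $\chi$ positive and finite as $a\to0$.

\begin{statement}{Theorem 2}
Let $\lambda>0$ and $K\geq1$. There is a constant $C=C(\lambda,K)$ such that, whenever $1/K\leq\chi\leq K$ and $l:=\log(1/a)\geq2$,
\begin{equation}
\frac{\langle1,\Hess S(0)\,1\rangle}{\langle1,1\rangle}\leq-\frac{3\lambda}{2\pi}\,l+C\,l^{7/8}.
\end{equation}
\end{statement}

The condition on $\chi$ excludes nothing of interest. A bound $\Hess S\geq\kappa>0$ gives a gap of at least $\kappa$ and a variance of at most $1/(2\kappa)$ for unit linear functionals, whence $\chi\leq\kappa^{-2}$. On the other hand, if $\chi\to0$ then all smeared Euclidean fields tend to zero. Hence no choice of bare mass yields both a nonzero continuum limit and uniformly positive curvature.

For the proof, let $G_D(z,z')$ be the two-point function, on $t>0$, of the Euclidean field conditioned to vanish at $t=0$. Let $u_4$ denote the connected four-point function of either the conditioned or the unconditioned field. We use Griffiths' inequalities (see \cite{GJ}), the infrared bound \cite{FSS}, and the Lebowitz and first skeleton inequalities \cite{BFS}:
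\begin{equation}\label{eq:corr}
\begin{gathered}
0\leq G_D(z,z')\leq G(z-z'),\qquad0\leq\hat G(p)\leq\min\{\chi,\;C|p|^{-2}\},\\
0\leq-u_4(z_1,\dots,z_4)\leq C\lambda\int\prod_{j=1}^4G(z_j-z)\,dz .
\end{gathered}
\end{equation}
These inequalities, and the identities below, hold on discrete space-time tori. At fixed $a$ and $L$ they pass to the limit $b\to0$, $T\to\infty$, since $\hat H$ has a gap.

The infrared bound gives $\|G\|_2\leq C$ and $G\leq C/a$. Split $\hat G$ at $|p|=y\geq1$. The low part of $G$ is bounded by $Cy$, and the high part has squared $L^2$ norm at most $C/y$. So $G>2Cy$ only on a set of measure $O(y^{-3})$. Together with $\int G\leq K$ this gives
\begin{equation}\label{eq:cube}
\int G^3\leq Cl .
\end{equation}

Put $\sigma:=m_0^2+12\lambda G(0)$ and $d(t):=G(0)-G_D(z,z)\geq0$. Integration by parts in the functional integral yields the Schwinger-Dyson equations
\begin{equation}\label{eq:SD}
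\begin{split}
(\sigma-\Delta_z)\,G(z-z')&=\delta(z-z')-4\lambda u_4(z,z,z,z'),\\
(\sigma-\Delta_z)\,G_D(z,z')&=\delta(z-z')+12\lambda d(t)G_D(z,z')-4\lambda u_4(z,z,z,z'),
\end{split}
\end{equation}
each with its own $u_4$. Integrating the first over $z$ and using \eqref{eq:corr} and \eqref{eq:cube}, we find $1/K\leq\sigma\leq Cl$.

Let $g$ be the Green's function of $\sigma-\Delta$. Explicitly,
\[
g(t,x)=L^{-2}\sum_q\frac{e^{iq\cdot x-\Omega|t|}}{2\Omega},\qquad\Omega^2:=\sigma+\sum_{j=1}^2\frac4{a^2}\sin^2\frac{aq_j}2 .
\]
Its Dirichlet counterpart satisfies $0\leq g_D\leq g$ and $g_D(z,z)=g(0)-d_0(t)$, where $d_0(t):=g(2t,0)$. We invert \eqref{eq:SD} and set $z=z'$. In each case the $u_4$ term contributes a number between $0$ and $C\|g\|_2\|G^3\|_1\|G\|_2\leq Cl$. Subtracting the two results gives
\begin{equation}\label{eq:d}
d_0(t)-Cl-12\lambda\int_0^\infty h(t-t')\,d(t')\,dt'\leq d(t)\leq d_0(t)+Cl,
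\end{equation}
where $h(t):=a^2\sum_xg(t,x)G(t,x)$. We have $\|h\|_1\leq\|g\|_2\|G\|_2\leq C$. Also $\|g\|^2_{L^4_tL^2_x}\leq CL^{-2}\sum_q\Omega^{-5/2}\leq C$, so that $\|h\|_{4/3}\leq C$.

Now let $J(t):=e^{-m|t|}$ with $m:=\sqrt l$. Comparing sums with integrals gives
\begin{equation}
\int_0^\infty d_0\,dt\leq Cl,\qquad
\int_0^\infty d_0J^2dt=L^{-2}\sum_q\frac1{4\Omega(\Omega+m)}\geq\frac l{8\pi}-C\log l .
\end{equation}
We insert the upper bound of \eqref{eq:d} into the lower one and use H\"older's inequality. Since $\|J^2\|_1\leq Cl^{-1/2}$ and $\|J^2\|_4\leq Cl^{-1/8}$, we obtain
\begin{equation}\label{eq:dJ}
\int_0^\infty d\,J^2dt\geq\frac l{8\pi}-C\log l-Cl\,\|J^2\|_1-Cl\,\|J^2\|_4\geq\frac l{8\pi}-Cl^{7/8}.
\end{equation}

Finally, consider the analogue of \eqref{eq:F} with constant boundary value $s$, and substitute $\Phi\to\Phi+sJ$. The second derivative of $F$ at $s=0$ is then the expectation of $I''(J,J)$ minus a variance. At fixed $a$ and $L$ the convergence in \eqref{eq:limit} extends to derivatives, by dominated convergence and elliptic regularity. Dropping the variance, we get
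\[
\frac{\langle1,\Hess S(0)\,1\rangle}{\langle1,1\rangle}\leq\int_0^\infty\left\{J'^2+(\sigma-12\lambda d)J^2\right\}dt
=\frac m2+\frac\sigma{2m}-12\lambda\int_0^\infty d\,J^2dt .
\]
Theorem 2 now follows from \eqref{eq:dJ}.

\subsection{Lattice Yang-Mills Fields}

Let $\mathcal E$ be the set of links of $(\Z/L\Z)^d$, with $d\geq2$ and $L\geq8$. Give $SU(N)^{\mathcal E}\ni g=(g_e)$, $N\geq2$, the product of the bi-invariant metrics $\operatorname{Re}\tr A^*B$. Up to normalization, the Kogut-Susskind Hamiltonian \cite{KS} is
\begin{equation}
\hat H=-\frac{\hbar^2}2\Delta+V,\qquad V:=\sum_p\operatorname{Re}\tr(1-g_p),
\end{equation}
where $g_p$ is the holonomy around the plaquette $p$. Here $\hbar$ plays the role of the squared bare coupling in lattice units, which tends to zero in the continuum limit.

The ground state $\psi=e^{-S/\hbar}$ is gauge invariant. Give the regular part $\mathcal O$ of the orbit space the quotient metric, and write the image of the measure $\psi^2dg$ as $e^{-f}d\mathrm{vol}$. The tensor that governs the gap of $\hat H$ on gauge invariant states is then $\Ric_{\mathcal O}+\Hess f$. It includes the positive curvature created by passing to the quotient.

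\begin{statement}{Theorem 3}
There are $c,\hbar_0>0$, depending only on $N$ and $d$, such that for $\hbar\leq\hbar_0$ and all $L$ the infimum of $\Ric_{\mathcal O}+\Hess f$ over the unit tangent vectors of $\mathcal O$ is at most $-c/\hbar$.
\end{statement}

Suppose that the tensor is at least $-K$, with $K\geq0$. The weighted Laplacian of $\mathcal O$ is the restriction of $\Delta-\frac2\hbar\nabla S\cdot\nabla$ to gauge invariant functions. Comparing Bochner's formula on $\mathcal O$ with that on $SU(N)^{\mathcal E}$ gives
\begin{equation}\label{eq:gamma2}
|\Hess F|^2+\Ric(\nabla F,\nabla F)+\frac2\hbar\Hess S(\nabla F,\nabla F)\geq-K|\nabla F|^2
\end{equation}
for every smooth, gauge invariant $F$ on $SU(N)^{\mathcal E}$. This holds on the dense set of regular orbits, and hence everywhere. We shall exhibit a closed geodesic along which $S$ varies by a fixed amount, although \eqref{eq:gamma2} makes it nearly convex unless $K$ is large.

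We first need a modulus of continuity that is independent of $L$. If $g$ and $g'$ differ on a single link $e$, by a distance $\delta\leq1$, then
\begin{equation}\label{eq:modulus}
|S(g)-S(g')|\leq C\sqrt\delta .
\end{equation}
To see this, express $\psi=e^{-\tau(\hat H-E_0)/\hbar}\psi$, for $\tau\leq1$, by the Feynman-Kac formula. Deleting from $V$ the plaquettes that contain $e$ changes the result by a factor between $1$ and $e^{C\tau/\hbar}$. What remains is, as a function of $g_e$, a positive mixture of heat kernels of $SU(N)$ at time $\hbar\tau$. On a compact manifold the heat kernel obeys $|\nabla\log p_t|\leq C/t$ for $t\leq1$ \cite[Sect.~5.5]{Hsu}. Thus $|S(g)-S(g')|\leq C\tau+C\delta/\tau$, and we take $\tau=\sqrt\delta$.

Next we find a configuration near which $S$ grows. Schr\"odinger's equation reads
\begin{equation}\label{eq:riccati}
V=E_0+\frac12|\nabla S|^2-\frac\hbar2\Delta S .
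\end{equation}
A product trial function, supported within $\sqrt\hbar$ of the identity on each link, gives $E_0\leq C\hbar|\mathcal E|$. Each plaquette term is smooth and nonnegative, and each link belongs to boundedly many of them. Hence $|\Delta V|\leq C|\mathcal E|$ and $\vartheta^2|\nabla V|^2\leq V$ for some $\vartheta=\vartheta(N,d)>0$.

Let $g^*$ minimize $S-\vartheta V$. There $\nabla S=\vartheta\nabla V$ and $\Delta S\geq\vartheta\Delta V$, so \eqref{eq:riccati} gives $V(g^*)\leq C\hbar|\mathcal E|$. By averaging over translations we find two coplanar plaquettes $p$ and $q$, meeting at exactly one corner, such that the terms of $V(g^*)$ involving their eight links sum to at most $C\hbar$. After a gauge transformation, six of these links equal the identity and the other two lie within $C\sqrt\hbar$ of it.

Orient the eight links around their plaquettes, and let $\Theta:=\operatorname{diag}(i,-i,0,\dots,0)$. Let $g(s,\alpha)$ equal $e^{s\Theta/4}$ on each link of $p$, equal $e^{\alpha\Theta/4}$ on each link of $q$, and agree with $g^*$ elsewhere. From \eqref{eq:modulus} and the minimality of $g^*$ we get, for small $\alpha$ and $\hbar$,
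\[
S(g(0,\alpha))\leq S(g^*)+C(\alpha+\sqrt\hbar)^{1/2},\qquad S(g(\pi,\alpha))\geq S(g^*)+\vartheta(4-C\hbar).
\]
Fix $\alpha>0$ small, depending only on $N$ and $d$. For small $\hbar$, the $8\pi$-periodic function $\phi(s):=S(g(s,\alpha))$ then has oscillation at least $\vartheta$.

Let $X_p$ be the tangent vector equal to $\Theta$ on the links of $p$ and to zero elsewhere, and define $X_q$ likewise. The curve $s\mapsto g(s,\alpha)$ is a geodesic with velocity $X_p/4$. Base both holonomies at the common corner, and let $W_p$, $W_q$ and $W_{pq}$ be the real parts of the traces of $g_p$, $g_q$ and $g_pg_q$. At $g(s,\alpha)$ one computes
\begin{equation}
\nabla W_p=-\sin s\;X_p,\qquad\nabla W_q=-\sin\alpha\;X_q,\qquad\nabla W_{pq}=-\sin(s+\alpha)\,(X_p+X_q).
\end{equation}
Either $|\sin s|$ or $|\sin(s+\alpha)|$ is at least $\frac12\sin\alpha$. So at each point of the geodesic $X_p=\nabla F$, for some linear combination $F$ of these three gauge invariant functions with bounded coefficients. Inequality \eqref{eq:gamma2} now gives $\phi''\geq-C\hbar(K+1)$. Expanding $\phi$ about a maximum, we see that its oscillation is at most $C\hbar(K+1)$. Hence $K+1\geq\vartheta/(C\hbar)$, which proves Theorem 3.

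\section{Concluding Remarks}
\label{sec:concluding}

The mass gap of weakly coupled $P(\varphi)_2$ fields has been known since the cluster expansion of Glimm, Jaffe and Spencer \cite{GJS}. What Theorem 1 adds is a pointwise statement about the vacuum, valid however large and rough the field may be. A gap or a logarithmic Sobolev inequality is an integrated statement and does not imply such a bound. It is the pointwise bound that yields the contraction from a gaussian measure and the comparison \eqref{eq:spectrum} of all energy levels.

The closest earlier results are the following. The theorem of Brascamp and Lieb \cite{BL} gives the same kind of conclusion, but it requires a convex potential and so does not survive Wick ordering. Gross \cite{Gross} obtains dimension independent logarithmic Sobolev inequalities for ground state measures. His constants involve exponential moments of the whole perturbation. Bauerschmidt and Dagallier \cite{BD} prove volume independent logarithmic Sobolev inequalities for the Euclidean $\varphi^4_2$ and $\varphi^4_3$ measures. They bound the Hessians of renormalized potentials by means of a ferromagnetic correlation inequality. Our proof of Theorem 1 uses no correlation inequality, which is why it permits any degree and any number of components.

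The ingredients of that proof have their own histories. Bounds for the Langevin flow that forget the initial or boundary data are due to Mourrat and Weber \cite{MW}, Tsatsoulis and Weber \cite{TW} and Moinat and Weber \cite{MoW}. Proposition 2 is a lattice estimate of this type, and the restarting of the gaussian process is also found in \cite{TW}. Frequency cutoffs adapted to the size of the solution appear in \cite{GH}. Such a priori bounds have been applied to gradient estimates, ergodicity and the mass gap for quartic Euclidean measures in \cite{KT,DHYZ,DG}. In \cite{KT} the lack of exponential moments is handled with stopping times. Here it is handled by \eqref{eq:split}, which turns a polynomial bound on the field into a logarithmic bound on the loss of convexity. The same logarithm makes the singularity at $t=0$ integrable.

This last point also explains the difference between the dimensions. In $1+1$ dimensions the loss at distance $t$ from the boundary is a power of $\log(1/t)$, and \eqref{eq:integrable} holds. In $2+1$ dimensions it is of order $1/t$. The resulting divergence is the boundary renormalization found perturbatively by Symanzik \cite{Symanzik}; see \cite{BG} for the construction of $\varphi^4_3$ with boundary conditions. Theorem 2 shows that it rules out a curvature bound at every coupling.

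The negative results should not be overstated. Positivity of \eqref{eq:BE} is sufficient for a gap, and the authors of \cite{MMM3} did not expect it to be necessary. The configurations used in Theorem 3 are rough at the lattice scale, and the theorem concerns the Kogut-Susskind operator, not the zeta-regularized Laplace-Beltrami operator of \cite{Singer,MMM3}. It leaves open bounds that are restricted to smooth connections or averaged over the vacuum. It does show that the Yang-Mills gap cannot be derived from a pointwise curvature bound for that lattice vacuum.

\appendix
\section{Appendix}

The momenta dual to $\Lambda$ satisfy $|p_0|\leq\pi/b$ and $|p_1|\leq\pi/a$, and carry the measure $(LT)^{-1}\sum_p$. The symbol $\hat p^2$ of $-\Delta$ obeys $\hat p^2\geq c|p|^2$ and $0\leq|p|^2-\hat p^2\leq Ca^2|p|^4$.

\subsection{Product Estimates}

Write $u_h:=u(\cdot+h)$ and $\delta_hu:=u_h-u$. Telescoping along the lattice gives $\|\delta_hu\|_2\leq C|h|\|\nabla u\|_2$. The Hausdorff-Young and H\"older inequalities give $\|u\|_m\leq C_m\|u\|_{H^1}$ for $2\leq m<\infty$. From $\delta_h(\chi f)=(\delta_h\chi)f_h+\chi\,\delta_hf$ we get
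\begin{equation}
\|\chi f\|_*\leq C_Ar^{-1}\|f\|_{L^{1/\theta}(Q')}+A\sup_h|h|^{-\alpha}\|\delta_hf\|_{L^{1/\theta}(Q')},
\end{equation}
where $Q'$ is the set of sites within distance one of $Q_i$.

Take $f=\Pi(u)$ and put $\mathcal N:=1+\|\nabla u\|_2^2+\|u\|_{2k}^{2k}$. The first norm is at most $C_A\mathcal N^\theta$, because $(2k-1)/(2k)\leq\theta$. For the second we use
\[
|\delta_h\Pi(u)|\leq C_A|\delta_hu|^\alpha\left(1+|u|+|u_h|\right)^{2k-1-\alpha},\qquad\frac\alpha2+\frac{2k-1-\alpha}{2k}=\theta .
\]
H\"older's inequality then bounds the norm of $\delta_hf$ by $C_A|h|^\alpha\mathcal N^\theta$. This proves \eqref{eq:prod1}.

For $f=\Pi(u)J^lJ^{l'}$, the difference $\delta_hf$ is a sum of products, each containing exactly one factor $\delta_hu$ or $\delta_hJ$. Since $1/\theta<2$, we can place that factor in $L^2$ and all the others in $L^m$ for a finite $m$. This proves \eqref{eq:prod2}, and with it Lemma 1.

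\subsection{Gaussian Estimates}

Let $G$ and $G_N$ be the covariance functions of a component of $X$ and of $X_N$. We have $\gamma=(LT)^{-1}\sum_p(1+\hat p^2)^{-1}$. The momenta with $|p|>\pi/a$ contribute $O(1)$, because $|p_1|\leq\pi/a$. For the others, replacing $\hat p^2$ by $|p|^2$ changes each term by $O(a^2)$ and the total by $O(1)$. Comparison with an integral then gives $\gamma=c_a+O(1)$, and likewise $\gamma_N\leq C\log(2N)$. This is \eqref{eq:variances}.

The Hausdorff-Young inequality gives $\|G\|_q+\|G_N\|_q\leq C_q$ and $\|G-G_N\|_q\leq C_qN^{-2/q}$ for $2\leq q<\infty$. Taking $q=2km$ with $1\leq m\leq2k-1$, we obtain
\begin{equation}\label{eq:covdiff}
\|G^m-G_N^m\|_{2k}\leq CN^{-1/(km)}\leq CN^{-4\kappa}.
\end{equation}

For $j\geq0$ let $\pi_j$ be the uniform probability density on the lattice vectors with $|h|_\infty\leq2^{-j-1}$. Then $\pi_j\leq C4^j$, and $\pi_j$ is the delta function for large $j$. Hence
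\[
\int\Xi f=\int(\pi_0*\Xi)(\pi_0*f)+\sum_{j\geq0}\int\bigl((\pi_{j+1}+\pi_j)*\Xi\bigr)\bigl((\pi_{j+1}-\pi_j)*f\bigr).
\]
We have $\|(\pi_{j+1}-\pi_j)*f\|_{1/\theta}\leq2\cdot2^{-j\alpha}\|f\|_*$, and the exponent dual to $1/\theta$ is $2k^2$. It follows that
\begin{equation}\label{eq:dual}
[\Xi]_i\leq C\sum_{j\geq0}2^{-j\alpha}\|\pi_j*\Xi\|_{L^{2k^2}(Q')}.
\end{equation}

The field $\Xi=X^{:\beta:}-X_N^{:\beta:}$ has covariance $\beta!\,(G^m-G_N^m)$, where $m=|\beta|$. By H\"older's inequality and \eqref{eq:covdiff},
\[
\E|\pi_j*\Xi(z)|^2\leq C\|\pi_j\|_\infty^{1/(2k)}\,\|G^m-G_N^m\|_{2k}\leq C\,2^{j\alpha}N^{-4\kappa}.
\]
By gaussian hypercontractivity, the $L^p$ norm of a polynomial of degree at most $2k$ in gaussian variables is at most $p^k$ times its $L^2$ norm. For $p\geq2k^2$, Minkowski's inequality and \eqref{eq:dual} therefore give
\[
\left(\E\,[X^{:\beta:}-X_N^{:\beta:}]_i^p\right)^{1/p}\leq Cp^kN^{-2\kappa}\sum_{j\geq0}2^{-j\alpha/2}\leq Cp^kN^{-2\kappa}.
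\]
The same argument gives $(\E[X^{:\beta:}]_i^p)^{1/p}\leq Cp^k$. Summing over the dyadic values of $N$ in \eqref{eq:R} proves Lemma 2.

\begin{thebibliography}{99}
\bibitem{MMM1} V. Moncrief, A. Marini and R. Maitra, Modified semi-classical methods for nonlinear quantum oscillations problems, arXiv:1201.5311.
\bibitem{MMM2} A. Marini, R. Maitra and V. Moncrief, Euclidean signature semi-classical methods for bosonic field theories: interacting scalar fields, arXiv:1601.01765.
\bibitem{MMM3} V. Moncrief, A. Marini and R. Maitra, Orbit space curvature as a source of mass in quantum gauge theory, arXiv:1809.06318.
\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123 (1985), 177--206.
\bibitem{Singer} I. M. Singer, The geometry of the orbit space for non-abelian gauge theories, Phys. Scripta 24 (1981), 817--820.
\bibitem{Mondal} P. Mondal, A geometric approach to the Yang-Mills mass gap, arXiv:2301.06996.
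\bibitem{Nair} V. P. Nair, Towards a proof of mass gap in 3d Yang-Mills theory, arXiv:2608.10133.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, J. Stat. Phys. 74 (1994), 349--409.
\bibitem{BBN} K. Ball, F. Barthe and A. Naor, Entropy jumps in the presence of a spectral gap, Duke Math. J. 119 (2003), 41--63.
\bibitem{DPD} G. Da Prato and A. Debussche, Strong solutions to the stochastic quantization equations, Ann. Probab. 31 (2003), 1900--1916.
\bibitem{Nelson} E. Nelson, A quartic interaction in two dimensions, in \emph{Mathematical Theory of Elementary Particles}, MIT Press (1966), 69--73.
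\bibitem{Caffarelli} L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, Commun. Math. Phys. 214 (2000), 547--563.
\bibitem{Milman} E. Milman, Spectral estimates, contractions and hypercontractivity, J. Spectr. Theory 8 (2018), 669--714.
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer (1987).
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Commun. Math. Phys. 50 (1976), 79--95.
\bibitem{BFS} D. Brydges, J. Fr\"ohlich and A. Sokal, The random-walk representation of classical spin systems and correlation inequalities. II. The skeleton inequalities, Commun. Math. Phys. 91 (1983), 117--139.
\bibitem{KS} J. Kogut and L. Susskind, Hamiltonian formulation of Wilson's lattice gauge theories, Phys. Rev. D 11 (1975), 395--408.
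\bibitem{Hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, Amer. Math. Soc. (2002).
\bibitem{GJS} J. Glimm, A. Jaffe and T. Spencer, The Wightman axioms and particle structure in the $P(\varphi)_2$ quantum field model, Ann. of Math. 100 (1974), 585--632.
\bibitem{Gross} L. Gross, Invariance of intrinsic hypercontractivity under perturbation of Schr\"odinger operators, arXiv:2412.20282.
\bibitem{BD} R. Bauerschmidt and B. Dagallier, Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures, arXiv:2202.02295.
\bibitem{MW} J.-C. Mourrat and H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity, arXiv:1601.01234.
\bibitem{TW} P. Tsatsoulis and H. Weber, Spectral gap for the stochastic quantization equation on the 2-dimensional torus, arXiv:1609.08447.
\bibitem{MoW} A. Moinat and H. Weber, Space-time localisation for the dynamic $\Phi^4_3$ model, Comm. Pure Appl. Math. 73 (2020), 2519--2555.
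\bibitem{GH} M. Gubinelli and M. Hofmanov\'a, Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space, arXiv:1804.11253.
\bibitem{KT} F. Kunick and P. Tsatsoulis, Gradient-type estimates for the dynamic $\varphi^4_2$-model, arXiv:2202.11036.
\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi and W. Zhao, Ergodicity of infinite volume $\Phi^4_3$ at high temperature, preprint (2025).
\bibitem{DG} P. Duch and M. Gubinelli, Mass gap for the fractional $\Phi^4_2$ model, arXiv:2611.17119.
\bibitem{Symanzik} K. Symanzik, Schr\"odinger representation and Casimir effect in renormalizable quantum field theory, Nucl. Phys. B 190 (1981), 1--44.
\bibitem{BG} N. Barashkov and T. S. Gunaratnam, The Markov property for $\varphi^4_3$ on the cylinder, arXiv:2506.21466.
\end{thebibliography}

\end{document}
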